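\documentclass[a4paper,UKenglish,cleveref]{lipics-v2019}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\pre}[2]{#1{\upharpoonright}_{#2}}
\newcommand{\Subject}[1]{\subparagraph{#1.}}

\title{On Recognising Good-for-Games Automata with Two Tokens: A Short Proof}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[300]{Theory of computation~Automata over infinite objects}
\keywords{Good for games, history-determinism, token games, lookahead}
\nolinenumbers
\hideLIPIcs

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Boker, Kuperberg, Lehtinen, and Skrzypczak that a
nondeterministic coB\"uchi automaton is good-for-games (GFG) exactly when Eve wins the two-token
game on it. The proof leaves the automaton unchanged and splits its language instead. We show that
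the language is a countable union of sets on which Eve can resolve the nondeterminism, and that a
two-token strategy lets her merge countably many strategies into one. The coB\"uchi condition is
needed in a single lemma. Extending that lemma proves the same characterisation for all parity
automata, a theorem of Lehtinen and Prakash, with no induction on priorities.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A nondeterministic automaton is \emph{good-for-games} (GFG)~\cite{HP06}, or
\emph{history-deterministic}~\cite{Col09}, if one strategy, which sees the input a letter at a time,
builds an accepting run on every word of the language. Such automata can replace deterministic ones
in synthesis, and with the coB\"uchi condition they can be exponentially smaller~\cite{KS15}.

To recognise them, Bagnol and Kuperberg~\cite{BK18} introduced the \emph{two-token game} $G_2$, in
which Eve has to build an accepting run only if one of two runs built by her opponent is accepting.
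For a fixed number of priorities, this game can be solved in polynomial time. It was shown to
characterise GFGness
\begin{itemize}
\item for B\"uchi automata by Bagnol and Kuperberg~\cite{BK18},
\item for coB\"uchi automata by Boker, Kuperberg, Lehtinen, and Skrzypczak~\cite[Theorem~28]{BKLS20},
\item and for all parity automata by Lehtinen and Prakash~\cite{LP25}.
\end{itemize}

The original coB\"uchi proof transforms the automaton three times, analyses a safety game, takes a
limit of strategies for games with more and more tokens, and then coordinates two layers of virtual
tokens. The simplest proof that we know of is the one in~\cite[Section~3.1]{LP25}, see
also~\cite{Pra25}. It first reduces to a subautomaton in which Eve wins the token games from all
weakly coreachable states. It then normalises the priorities, proves a ``safe coverage'' property
through a game on an auxiliary safety automaton, extracts deterministic safe subautomata, and
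assembles a strategy from these parts. The parity case takes two further induction steps, one for
adding an odd priority and one for adding an even priority.

\paragraph*{\large Contributions}

\Subject{A short proof for coB\"uchi automata}
We prove the coB\"uchi theorem without modifying the automaton, without auxiliary safety games, and
without examining winning regions. Eve's strategy in $G_2$ is a black box, which is only ever
started from the initial position. Beyond K\"onig's lemma and the closure properties of regular and
$\omega$-regular languages, the only result we rely on is the B\"uchi--Landweber theorem.

The proof rests on two observations. First, if Eve wins $G_2$, then the sets of words on which she
can resolve the nondeterminism are closed under \emph{countable} unions. Second, for each accepted
word, some finite automaton singles out exactly one run on it, and this run is accepting. As there
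are only countably many finite automata, it suffices to deal with words that have a unique candidate
run, and this takes one pumping argument.

\Subject{The same proof for parity automata}
Only the second observation depends on the coB\"uchi condition. It extends to the parity condition
by changing the order in which runs are compared, which gives a short proof of the characterisation
from~\cite{LP25}.

\Subject{Ideas from earlier work}
Bagnol and Kuperberg~\cite{BK18} chain finitely many copies of a $G_2$ strategy to win against any
finite number of tokens. \Cref{lem:union} makes their chain infinite. Resolving nondeterminism with
countably many runs is the $\omega$-explorability of Hazard, Idir, and Kuperberg~\cite{HIK26}.
\Cref{lem:lookahead} is a form of the lookahead theorem of Acharya, Jurdzi\'nski, and
Prakash~\cite{AJP24}, and we include its proof. Pumping the words produced by a finite-memory
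strategy of Adam comes from~\cite{BK18,BKLS20}, and our use of it to bound lookahead is in the
spirit of~\cite{HKT12}. Keeping one preferred run per state is a classical disambiguation technique.
For parity automata we use the profiles of Fogarty, Kupferman, Wilke, and Vardi~\cite{FKWV13}, see
also~\cite{KW08}. To our knowledge, the infinite chain and its combination with unique runs are new.

\Subject{Roadmap}
\Cref{sec:prelim} fixes the definitions. \Cref{sec:cobuchi} contains the whole proof for coB\"uchi
automata, and \cref{sec:parity} extends it to parity automata.

\section{Preliminaries}
\label{sec:prelim}

\Subject{Words and automata}
For a sequence $x=x_0x_1\ldots$, we write $\pre{x}{n}$ for its prefix of length $n$. A
\emph{nondeterministic parity automaton} (NPW) $\A=(\Sigma,Q,\iota,\Delta,\alpha)$ has a finite
alphabet $\Sigma$, a finite set of states $Q$, an initial state $\iota$, transitions
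$\Delta\subseteq Q\times\Sigma\times Q$, and priorities $\alpha\colon\Delta\to\Nat$. As usual, every
state has a transition on every letter, a missing transition being read as a move to a rejecting
sink.

A \emph{run} is a path from $\iota$, seen as a word over $\Delta$. Runs are infinite unless called
finite. A run is \emph{accepting} if the greatest priority that it sees infinitely often is even,
and $L(\A)\subseteq\Sigma^\omega$ is the set of words that have an accepting run. A
\emph{nondeterministic coB\"uchi automaton} (NCW) is an NPW with priorities in $\{0,1\}$, so its
accepting runs are those that eventually see only priority~$0$.

\Subject{Letter games}
Let $K\subseteq\Sigma^\omega$. In each round of the \emph{letter game for $K$}, Adam picks a letter
and Eve extends a run of $\A$ by a transition on that letter. Eve wins a play if Adam's word is
outside $K$ or her run is accepting. We call $K$ \emph{resolvable} if she has a winning strategy.
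The automaton $\A$ is \emph{GFG} if $L(\A)$ is resolvable.

A \emph{finite-memory strategy} of Adam in this game has a finite set $M$ of memory states, one of
them initial. The current memory state determines his next letter, and is then updated according to
Eve's transition. We may assume that it also records the last state of Eve's run.

\begin{theorem}[B\"uchi and Landweber~\cite{BL69}]
\label{thm:BL}
In a game on a finite graph with an $\omega$-regular winning condition, one of the two players has a
finite-memory winning strategy.
\end{theorem}

This applies to the letter game for $K$ whenever $K$ is $\omega$-regular.

\Subject{The two-token game}
In the game $G_2(\A)$ of~\cite{BK18}, Eve has one token and Adam has two, all starting in $\iota$.
In each round:
\begin{itemize}
\item Adam picks a letter $a$;
\item Eve moves her token along a transition on $a$;
\item Adam moves each of his tokens along a transition on $a$.
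\end{itemize}
Eve wins a play if her run is accepting or neither of Adam's runs is.

Let $\sigma$ be a winning strategy of Eve, and let $\rho,\rho'$ be runs on a word $w$. We write
$\sigma(\rho,\rho')$ for the run on $w$ with which she answers them. We use just two facts about it.
\begin{description}
\item[(Acceptance)] If $\rho$ or $\rho'$ is accepting, then so is $\sigma(\rho,\rho')$.
\item[(Delay)] The prefix $\pre{\sigma(\rho,\rho')}{n+1}$ is determined by $\pre{w}{n+1}$,
$\pre{\rho}{n}$, and $\pre{\rho'}{n}$.
\end{description}
The second holds because Eve moves her token before Adam moves his.

\section{Two Tokens Characterise GFGness of NCW}
\label{sec:cobuchi}

In this section we prove the following theorem.

\begin{theorem}[{\cite[Theorem~28]{BKLS20}}]
\label{thm:cobuchi}
Let $\A$ be an NCW. Then Eve wins $G_2(\A)$ if and only if $\A$ is GFG.
\end{theorem}

We will cover $L(\A)$ by sets of the following form.

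\begin{definition}
A \emph{regular tree} of $\A$ is a prefix-closed regular language $T\subseteq\Delta^*$ of finite
runs. A \emph{branch} of $T$ is a run all of whose finite prefixes are in $T$. We let $U(T)$ be the
set of words $w$ such that $T$ has exactly one branch on $w$, and this branch is accepting.
\end{definition}

\Subject{Proof scheme}
There are countably many sets $U(T)$, and they cover $L(\A)$ (\cref{ssec:isolate}). If Eve wins
$G_2(\A)$, then each of them is resolvable (\cref{ssec:unique}), and so is their union
(\cref{ssec:union}). We state the last two steps for NPW, since their proofs do not depend on the
priorities.

\subsection{Isolating an Accepting Run}
\label{ssec:isolate}

\begin{lemma}
\label{lem:isolate}
If $\A$ is an NCW and $w\in L(\A)$, then $w\in U(T)$ for some regular tree $T$.
\end{lemma}

\begin{proof}
Choose $m$ such that some run on $w$ sees only priority $0$ after its first $m$ transitions. Let $R$
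be the regular tree of all finite runs, on any word, that see only priority $0$ after their first
$m$ transitions.

Fix a linear order on $\Delta$ and compare finite runs of equal length lexicographically. Call two
finite runs \emph{rivals} if they read the same word and end in the same state. Let $S$ consist of
the runs in $R$ that have no greater rival in $R$. The set $S$ is regular, since a finite automaton
can guess a greater rival and regular languages are closed under difference. It is prefix-closed: if
$\pi\eta\in R$ and $\pi$ has a greater rival $\pi'\in R$, then $\pi\eta$ has the greater rival
$\pi'\eta\in R$.

For every $n$, the tree $S$ contains at least one run on $\pre{w}{n}$, because $R$ does, and at most
$|Q|$ such runs, because their last states are distinct. Hence $S$ has at most $|Q|$ branches on
$w$, and by K\"onig's lemma it has at least one, say $\rho$. As a branch of $R$, the run $\rho$ is
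accepting.

Take a finite prefix $\pi$ of $\rho$ that is shared by none of the finitely many other branches of
$S$ on $w$. Let $T$ consist of the runs in $S$ that are prefixes or extensions of $\pi$. Then $T$ is
a regular tree whose only branch on $w$ is $\rho$.
\end{proof}

\subsection{Resolving Words with a Unique Branch}
\label{ssec:unique}

Let $F\subseteq\Sigma^\omega$, and let $r$ assign to each $w\in F$ an accepting run $r(w)$ on $w$.
We call $r$ a \emph{selector for $F$ with lookahead $k$} if, for all $w,w'\in F$ and $n\in\Nat$,
\[
\pre{w}{n+k}=\pre{w'}{n+k}\quad\Longrightarrow\quad\pre{r(w)}{n}=\pre{r(w')}{n}.
\]

\begin{lemma}[cf.~\cite{AJP24}]
\label{lem:lookahead}
Let $\A$ be an NPW such that Eve wins $G_2(\A)$. If $F$ has a selector $r$ with lookahead
$k\in\Nat$, then $F$ is resolvable.
\end{lemma}

\begin{proof}
We use induction on $k$. If $k=0$, Eve follows $r$ as long as the letters played form a prefix of a
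word in $F$, and moves arbitrarily afterwards. If $k>0$, let $\sigma$ be her winning strategy in
$G_2(\A)$ and put $r'(w)=\sigma(r(w),r(w))$. This run is accepting by (Acceptance). By (Delay),
$\pre{r'(w)}{n+1}$ is determined by $\pre{w}{n+1}$ and $\pre{r(w)}{n}$, and hence by $\pre{w}{n+k}$.
So $r'$ is a selector for $F$ with lookahead $k-1$.
\end{proof}

Finding the unique branch on a word of $U(T)$ may require unbounded lookahead. Against a
finite-memory opponent, however, bounded lookahead is enough.

\begin{lemma}
\label{lem:unique}
Let $\A$ be an NPW such that Eve wins $G_2(\A)$. Then $U(T)$ is resolvable for every regular tree
$T$.
\end{lemma}

\begin{proof}
The words on which $T$ has an accepting branch form an $\omega$-regular language, and so do the
words on which it has two distinct branches: in both cases an automaton can guess the branches.
Their difference $U(T)$ is therefore $\omega$-regular.

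Suppose that $U(T)$ is not resolvable. By \cref{thm:BL}, Adam wins the letter game for $U(T)$ by a
strategy $\tau$ with a finite memory $M$. Let $F$ be the set of words of the plays consistent with
$\tau$. Since $\tau$ is winning, $F\subseteq U(T)$, and $\tau$ also wins the letter game for $F$.
Thus $F$ is not resolvable.

For $w\in F$, let $r(w)$ be the unique branch of $T$ on $w$, which is accepting. Let $\D$ be a
deterministic finite automaton for $T$, with $N$ states. We claim that $r$ has lookahead
$k=|M|\cdot N^2$, which contradicts \cref{lem:lookahead}.

If the claim fails, there are $n\in\Nat$ and $w,w'\in F$ with $\pre{w}{n+k}=\pre{w'}{n+k}$ such that
the runs $\rho=r(w)$ and $\rho'=r(w')$ satisfy $\pre{\rho}{n}\neq\pre{\rho'}{n}$. Fix a play
consistent with $\tau$ whose word is $w$. To each $i\in\{n,\ldots,n+k\}$ associate a triple: the
memory state of $\tau$ after $i$ rounds of this play, and the states of $\D$ after reading
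$\pre{\rho}{i}$ and $\pre{\rho'}{i}$. Two indices $i<j$ get the same triple. For an infinite
sequence $x$, put
\[
\widetilde{x}=x_0\ldots x_{i-1}\,(x_i\ldots x_{j-1})^\omega .
\]
Then $\widetilde{w}\in F$, because Eve can repeat forever her moves between the two equal memory
states. Both $\widetilde{\rho}$ and $\widetilde{\rho'}$ are branches of $T$, because each repeats a
cycle of $\D$ that visits only final states. They both read $\widetilde{w}$, as $j\leq n+k$, and
they are distinct, as $i\geq n$. So $\widetilde{w}\notin U(T)$, contrary to $F\subseteq U(T)$. This
proves the claim.
\end{proof}

\subsection{Merging Countably Many Strategies}
\label{ssec:union}

\begin{lemma}
\label{lem:union}
Let $\A$ be an NPW such that Eve wins $G_2(\A)$. If $K_0,K_1,\ldots$ are resolvable, then so is
$\bigcup_{i\in\Nat}K_i$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a winning strategy of Eve in $G_2(\A)$, and fix a winning strategy of hers in the
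letter game for each $K_i$. As Adam spells out a word $w$, the strategy for $K_i$ builds a run
$\rho_i$ on it. Alongside these, Eve builds runs $\xi_0,\xi_1,\ldots$ on $w$ that satisfy
\[
\xi_i=\sigma(\rho_i,\xi_{i+1})\qquad\text{for all }i\in\Nat .
\]
This system has no last equation, but it defines the runs by induction on the round. Indeed, suppose
that the prefixes of length $n$ of all the runs $\rho_i$ and $\xi_i$ are known. By (Delay), Adam's
next letter then determines $\pre{\xi_i}{n+1}$ for all $i$ at once. In particular, $\pre{\xi_0}{n}$
depends only on $\pre{w}{n}$, so Eve can play $\xi_0$ in the letter game.

If $w\in K_i$, then $\rho_i$ is accepting. By $i+1$ applications of (Acceptance), so are
$\xi_i,\xi_{i-1},\ldots,\xi_0$.
\end{proof}

\begin{proof}[Proof of \cref{thm:cobuchi}]
If $\A$ is GFG, Eve wins $G_2(\A)$ by following her strategy from the letter game: when one of
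Adam's runs is accepting, the word is in $L(\A)$, so her run is accepting too.

Conversely, suppose that Eve wins $G_2(\A)$. By \cref{lem:isolate}, $L(\A)$ is the union of the sets
$U(T)$, where $T$ ranges over the countably many regular trees of $\A$. Each $U(T)$ is resolvable by
\cref{lem:unique}, so $L(\A)$ is resolvable by \cref{lem:union}.
\end{proof}

\section{Extension to Parity Automata}
\label{sec:parity}

The coB\"uchi condition was used only in \cref{lem:isolate}, where every branch of $R$ was
accepting. For a parity automaton we must make sure that an accepting branch survives the passage
from $R$ to $S$. Comparing runs by their profiles, as in~\cite{FKWV13}, achieves this.

\begin{lemma}
\label{lem:isolate-parity}
If $\A$ is an NPW and $w\in L(\A)$, then $w\in U(T)$ for some regular tree $T$.
\end{lemma}

\begin{proof}
There are $m\in\Nat$ and an even $d$ such that some run on $w$ sees priority $d$ infinitely often,
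and sees no greater priority after its first $m$ transitions. Call all such runs on $w$ \emph{good}.
They are accepting. Let $R$ be the regular tree of all finite runs that see no priority greater than
$d$ after their first $m$ transitions.

The \emph{profile} of a finite or infinite run is the binary word that has $1$ exactly at the
positions of priority $d$. Compare finite runs of equal length by the lexicographic order of their
profiles, with $0<1$, and break ties by the order used in \cref{lem:isolate}. This is again a linear
order that a finite automaton can check and that is preserved by appending a common suffix. As in
that lemma, the set $S$ of runs in $R$ with no greater rival in $R$ is therefore a regular tree with
at most $|Q|$ branches on $w$. It suffices to show that one of them is good, for we can then isolate
it by a finite prefix as before.

Let $h_n$ be the greatest profile of $\pre{\rho}{n}$ over all good runs $\rho$. As the order is
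lexicographic, $h_n$ is a prefix of $h_{n+1}$, so these words have a limit $h\in\{0,1\}^\omega$. A
good run that attains $h_n$ sees $d$ again later, so $h_\ell>h_n0^{\ell-n}$ for some $\ell>n$. Hence
$h$ contains infinitely many $1$'s.

Given $n$, take a good run that attains $h_n$ and replace its prefix of length $n$ by the greatest
rival $\pi\in R$ of that prefix. The result is still good, so the profile of $\pi$ is at most $h_n$.
By the choice of $\pi$, it is also at least $h_n$. Thus, for every $n$, the tree $S$ contains a run
on $\pre{w}{n}$ with profile $h_n$. The set of all such runs is prefix-closed, so K\"onig's lemma
gives a branch of $S$ on $w$ with profile $h$. This branch is good.
\end{proof}

\begin{theorem}[\cite{LP25}]
\label{thm:parity}
Let $\A$ be an NPW. Then Eve wins $G_2(\A)$ if and only if $\A$ is GFG.
\end{theorem}

\begin{proof}
Replace \cref{lem:isolate} by \cref{lem:isolate-parity} in the proof of \cref{thm:cobuchi}.
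\end{proof}

\section{Conclusions}
\label{sec:conclusions}

The proof separates the roles of Adam's two tokens. In \cref{lem:lookahead} they follow the same
run, so \cref{lem:lookahead,lem:unique} need only a strategy against one token. Winning the
one-token game on a parity automaton thus already makes its language a countable union of resolvable
sets, that is, it makes the automaton $\omega$-explorable. The second token is used once, in
\cref{lem:union}, to merge these sets.

The longer proofs give structural information that ours does not. The strategy of \cref{lem:union}
uses infinite memory, and although \cref{thm:BL} then yields a finite-memory one, we obtain no new
bound on its size. Nor do we recover the results of~\cite{AJP24,Pra25} on Joker games and efficient
determinisation. On the other hand, \cref{lem:lookahead,lem:union} use neither the finiteness of the
automaton nor the form of its acceptance condition, so they also apply to infinite-state models.

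\end{document}
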